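\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}

\begin{document}

\title{Polynomial parametrizations over $\C[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Skolem's problem on polynomial parametrization, over the ring
$\C[t]$, for homogeneous spaces of connected linear groups without
characters: the $\C[t]$-points form a polynomial family if and only if
the third homotopy group is finite. Necessity comes from a
Hodge-theoretic obstruction, valid for all algebraically elliptic
varieties and all rationally connected projective ones. We give
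applications to quadrics, conjugacy classes and forms of higher degree.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

An old problem in Diophantine analysis, going back to Skolem \cite{Sk},
asks when the solutions of a system of equations in a ring $R$ admit a
\emph{polynomial parametrization}. Take for instance $ad-bc=1$. Are
there polynomials $a,b,c,d\in R[y_1,\ldots,y_N]$ which satisfy this
equation, and which give every solution as $y$ runs through $R^N$?

For $R=\Z$ the answer is yes, by a theorem of Vaserstein \cite{Va}.
The same holds for quadratic number rings \cite{LN}, and for
$\mathbb{F}_q[t]$ and other rings in global function fields
\cite{Ng1,Ng2}. For $R=\C[t]$ the answer is no. This follows from van
der Kallen's theorem \cite{vdK} on elementary matrices, as we recall in
\S10. That argument rests on $K_2$ and on the group structure, and it
does not say which other equations can be parametrized over $\C[t]$.
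Our goal is to answer this question for homogeneous spaces, and to give
an obstruction which needs no group at all.

From now on $R=\C[t]$, and $X$ is a smooth connected quasi-projective
variety over $\C$. Thus $X(R)$ is the set of morphisms $\A^1\to X$. A
\emph{polynomial family} is a subset of the form
\[
\{\,t\mapsto\phi(t,a(t))\ :\ a\in R^N\,\},\qquad
\phi:\A^1\times\A^N\to X\ \text{a morphism}.
\]
It is useful to allow constant parameters as well. Call $X$
\emph{bounded} if there are a variety $V$, possibly disconnected, and a
morphism
\begin{equation}\label{phi}
\phi:V\times\A^1\times\A^N\to X
\end{equation}
such that every element of $X(R)$ equals $\phi(v,t,a(t))$ for some
$v\in V(\C)$ and $a\in R^N$. If $X(R)$ is a finite union of polynomial
families, then $X$ is bounded.

Following Gromov \cite{Gr}, we call $X$ \emph{elliptic} if there are an
algebraic vector bundle $E$ on $X$ and a morphism $E\to X$ which is the
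identity on the zero section, and whose restriction to each fibre is
submersive at the origin. Write $F^\bullet$ for Deligne's Hodge
filtration.

\begin{thm}\label{A}
Let $X$ be elliptic, or projective and rationally connected. If $X$ is
bounded, then
\[
F^nH^{n+1}(X,\C)=0\quad\text{for all }n\geq2.
\]
In the elliptic case, $\pi_3(X(\C))$ is moreover finite.
\end{thm}

\begin{thm}\label{B}
Let $X$ be one of the following:
\begin{enumerate}
\item a homogeneous space of a connected linear algebraic group with no
nontrivial characters;
\item the complement in $\A^m$ of a closed subset of codimension $\geq2$;
\item a smooth toric variety with no torus factor.
\end{enumerate}
If $\pi_3(X(\C))$ is finite, then $X(R)$ is a single polynomial family.
Otherwise $X$ is not bounded, so $X(R)$ is not a finite union of
polynomial families.
\end{thm}

For example, the solutions of $x_1^2+\cdots+x_m^2=1$ ($m\geq3$) can be
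parametrized exactly when $m\geq5$. The primitive zeros of a
nonsingular form of degree $d$ in $m$ variables cannot be parametrized
when $3\leq m\leq2d$.

The method is as follows. A class in $F^nH^{n+1}(X)$ gives an $n$-form
on the base of any algebraic family of loops in $X$. By spreading out
a parametrization over this base, we bound the rank of the form. We
then construct families on which the rank is arbitrarily large. Rank
comparisons of this kind are due to Mumford \cite{Mu} and Roitman
\cite{Ro}, for $0$-cycles. We use the version in which a form is summed
over independent copies of a spread, as in \cite[\S13]{Ke}.

Two limitations should be pointed out. First, we use that $\C$ is
uncountable. We prove nothing over $\Q[t]$ or $\Z[t]$, where the case
$X=SL_3$ amounts to the open problem of bounded elementary generation.
Second, we prove a converse to Theorem \ref{A} only for the varieties
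listed in Theorem \ref{B}.

Part 1 (\S\S2--3) defines the forms and bounds their rank. Part 2
(\S\S4--6) proves Theorem \ref{A}. Part 3 (\S\S7--10) contains the
proof of Theorem \ref{B} and the applications.

\part{The invariants}

\section{\textbf{Forms attached to families of loops}}

Cohomology has complex coefficients unless indicated otherwise. For $T$
smooth, $F^nH^j(T)=0$ when $j<n$, and $F^nH^n(T)$ is the space of
$n$-forms with logarithmic poles on a normal crossings
compactification \cite{De}. We regard its elements as algebraic forms
on $T$.

A \emph{family of polygons} over a smooth variety $T$ is a sequence
$\gamma=(\gamma_i)_{i\in\Z/m}$ of morphisms $\gamma_i:T\times\A^1\to X$
with $\gamma_i(\tau,1)=\gamma_{i+1}(\tau,0)$. If $m=1$ we speak of a
\emph{family of loops}. Equivalently, $\gamma$ is a morphism
$T\times\Pi_m\to X$, where $\Pi_m$ is a cycle of $m$ affine lines. We
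have $H^1(\Pi_m,\Q)=\Q(0)$. So a K\"unneth component of $\gamma^*$ is a
morphism of mixed Hodge structures
\[
\gamma^\sharp:H^{n+1}(X)\to H^n(T),\qquad
\gamma^\sharp[\alpha]=\Big[\sum_i\int_0^1\gamma_i^*\alpha\Big].
\]
It commutes with base change, and depends only on the homotopy class of
the continuous map $T(\C)\times S^1\to X(\C)$ traced out by the
segments $[0,1]$. For $\alpha\in F^nH^{n+1}(X)$ we obtain an $n$-form
$\gamma^\sharp\alpha$ on $T$.

The \emph{rank} of a form $u$ on a smooth irreducible variety is the
generic rank of the contraction map $v\mapsto v\lrcorner u$ on tangent
vectors.

\begin{lem}\label{rank}
(i) Pull-back does not increase the rank, and dominant pull-back
preserves it.

(ii) If $u\neq0$ is an $n$-form on $T$ with $n\geq2$, then
$\sum_{i=1}^k\mathrm{pr}_i^*u$ has rank at least $k$ on $T^k$.
\end{lem}

\begin{proof}
(i) follows from semicontinuity of the rank and generic smoothness. For
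(ii), the contraction with $(v_1,\ldots,v_k)$ is
$\sum\mathrm{pr}_i^*(v_i\lrcorner u)$. As $n-1\geq1$, the terms lie in
independent summands, so the ranks add.
\end{proof}

\section{\textbf{Spreading out a parametrization}}

\begin{prop}\label{bound}
Suppose that $X$ is bounded by \eqref{phi}, and let
$\alpha\in F^nH^{n+1}(X)$. For every family of loops $\gamma$ over a
smooth irreducible $T$, the form $\gamma^\sharp\alpha$ has rank at most
$\dim V+2N$.
\end{prop}

\begin{proof}
Let $I_d$ be the variety of triples $(\tau,v,a)$, with $a\in R^N$ of
degree $\leq d$, such that $\gamma(\tau,t)=\phi(v,t,a(t))$ for all $t$.
The images of the $I_d$ cover $T(\C)$. Since $\C$ is uncountable, some
$I_d$ dominates $T$. By Lemma \ref{rank}(i) we may replace $T$ by a
smooth irreducible locally closed subset of $I_d$ which dominates it.

Consider $e=(v,a(0),a(1)):T\to V\times\A^{2N}$. After shrinking $T$, it
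maps into the smooth locus $Z$ of the closure of its image. On $Z$ we
have $\phi(v,0,a_0)=\phi(v,1,a_1)$, so
\[
\delta(v,a_0,a_1;t)=\phi\big(v,t,(1-t)a_0+ta_1\big)
\]
is a family of loops over $Z$. Linear interpolation between $a(t)$ and
$(1-t)a(0)+ta(1)$ fixes the endpoints, and gives a homotopy from
$\gamma$ to $e^*\delta$. Hence
$\gamma^\sharp\alpha=e^*(\delta^\sharp\alpha)$, which has rank at most
$\dim Z$.
\end{proof}

We shall also need to pass to certain spaces lying over $X$.

\begin{lem}\label{up}
Let $X'\to X$ be a finite \'etale cover, a torsor under a torus, or a
torsor under a vector bundle. If $X$ is bounded, so is $X'$.
\end{lem}

\begin{proof}
Replacing $V$ by a disjoint union of strata, we may take it smooth and
affine. Put $M=V\times\A^{1+N}$.

In the first two cases, homotopy invariance of $\pi_1$ and of
$\mathrm{Pic}$ gives $M\times_XX'\cong V'\times\A^{1+N}$ for a cover or
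torsor $V'\to V$. An element of $X'(R)$ above $\phi(v,t,a(t))$
determines a morphism $\A^1\to V'_v$, and this must be constant. So
$V'\times\A^{1+N}\to X'$ bounds $X'$.

In the third case, $M\times_XX'$ is a vector bundle on the affine
variety $M$. It is thus a quotient of a trivial bundle $M\times\A^l$.
Sections along a morphism $\A^1\to M$ lift to this trivial bundle, so
$M\times\A^l\to X'$ bounds $X'$.
\end{proof}

\part{Families of large rank}

\section{\textbf{Elliptic varieties}}

A \emph{spray} will mean a morphism $\A^r\times X\to X$,
$(a,x)\mapsto s_a(x)$, with $s_0=\mathrm{id}$. Call it
\emph{dominating} if each map $a\mapsto s_a(x)$ is submersive at $0$.
Call it \emph{full} if each of these maps takes every value in $X$ at
some point where it is submersive.

\begin{lem}\label{spray}
(i) If $\sigma$ is a dominating spray, then $\sigma_b\circ\sigma_a$ is a
full spray with parameter $(a,b)$.

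(ii) If $X$ is elliptic, some torsor $X'\to X$ under a vector bundle has
a dominating spray.
\end{lem}

\begin{proof}
(i) Let $x,y\in X$. The points $\sigma_a(x)$ fill a dense Zariski open
set $U$. By the implicit function theorem, for each $z$ near $y$ there
is a small $b$ with $\sigma_b(z)=y$, at which $b\mapsto\sigma_b(z)$ is
submersive. Take $z\in U$.

(ii) By \cite{Jo} there is a torsor $\pi:X'\to X$ under a vector bundle
$E'$ with $X'$ affine. Generating sections of $\pi^*E$ give a morphism
$\A^r\times X'\to X$, equal to $\pi$ on $0\times X'$ and submersive
there in the $\A^r$-directions. Its source is affine, so it lifts to a
morphism to $X'$ which is the identity on $0\times X'$. Now compose
with the translations by generating sections of $\pi^*E'$.
\end{proof}

\begin{prop}\label{detect}
Let $s$ be a full spray on $X$. Let $x_0\in X$, and let
$0\neq\alpha\in F^nH^{n+1}(X)$ with $n\geq1$. Then there are a smooth
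irreducible $T$ and morphisms $a,c:T\to\A^r$ with $s_cs_a(x_0)=x_0$,
such that the family of loops $\gamma=s_{tc}s_{ta}(x_0)$ has
$\gamma^\sharp\alpha\neq0$.
\end{prop}

\begin{proof}
Let $P\subseteq\A^r$ be the open set where $p(a)=s_a(x_0)$ is
submersive. Then $p:P\to X$ is smooth and surjective. Write $P_i$ for
its $(i+1)$-fold fibre product. Since $p$ has local analytic sections,
cohomological descent gives a spectral sequence of mixed Hodge
structures \cite[III, \S\S5.3, 8.3]{De}
\[
E_1^{ij}=H^j(P_i)\ \Longrightarrow\ H^{i+j}(X).
\]
Let $L^\bullet$ be the resulting filtration on $H^{n+1}(X)$. The graded
pieces of $L^2$ are subquotients of groups $H^j(P_i)$ with $j<n$.
Therefore $F^n\cap L^2=0$, and $\alpha\notin L^2$.

Represent $\alpha$ by a closed form, and put $h(a,t)=s_{ta}(x_0)$. Then
$p^*\alpha=d\eta$ with $\eta=\int_0^1h^*\alpha$. So $\alpha\in L^1$, and
its image in $L^1/L^2$ is represented, up to sign, by
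\[
u=[\mathrm{pr}_1^*\eta-\mathrm{pr}_2^*\eta]\in H^n(P_1).
\]
In particular $u\neq0$. But $u$ is the invariant of the family of
polygons with sides $s_{ta}(x_0)$ and $s_{(1-t)b}(x_0)$, for
$(a,b)\in P_1$. It is thus an $n$-form, nonzero on some component $T_0$
of $P_1$.

As $s$ is full, the variety of $(a,b,c)$ with $(a,b)\in T_0$ and
$s_c(p(a))=x_0$ maps onto $T_0$. Take a smooth irreducible locally
closed subset $T$ of it which dominates $T_0$. The loop
$s_{tc}s_{ta}(x_0)$ is the diagonal of the square
$s_{t_2c}s_{t_1a}(x_0)$. It is therefore homotopic to $s_{ta}(x_0)$
followed by $s_{tc}(p(a))$. The same holds with $b$ in place of $a$.
The invariants of these two families of loops thus differ by
$u|_T\neq0$, so one of them is nonzero.
\end{proof}

\begin{cor}\label{full}
If $X$ is bounded and has a full spray, then $F^nH^{n+1}(X)=0$ for
$n\geq2$.
\end{cor}

\begin{proof}
Suppose $\alpha\neq0$, and take $T$ and $\gamma$ as above. The
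endomorphisms $g_{\tau,t}=s_{tc(\tau)}s_{ta(\tau)}$ of $X$ satisfy
$g_{\tau,0}=\mathrm{id}$ and $g_{\tau,1}(x_0)=x_0$. Over $T^k$,
consider the family of loops
\[
\Gamma=g_{\tau_k,t}\circ\cdots\circ g_{\tau_1,t}(x_0).
\]
It is the diagonal of the cube
$g_{\tau_k,t_k}\circ\cdots\circ g_{\tau_1,t_1}(x_0)$. The edge path
which raises $t_1,\ldots,t_k$ in turn is the concatenation of the loops
$\gamma(\tau_1,\cdot),\ldots,\gamma(\tau_k,\cdot)$. Hence
$\Gamma^\sharp\alpha=\sum\mathrm{pr}_i^*\gamma^\sharp\alpha$, which has
rank at least $k$. For large $k$ this contradicts Proposition
\ref{bound}.
\end{proof}

A torsor under a vector bundle changes neither the homotopy type nor
the mixed Hodge structure. So Lemmas \ref{up} and \ref{spray} give the
first assertion of Theorem \ref{A} for elliptic $X$.

\section{\textbf{The third homotopy group}}

Let $X$ be elliptic and bounded. We show that $\pi_3(X)$ is finite, by
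applying Corollary \ref{full} to a torsor which kills $\pi_2\otimes\Q$.

\subsection*{The torsor}
As above, we may assume that $X$ has a dominating spray. Then $X$ is
dominated by an affine space, so $\pi_1(X)$ is finite. The spray lifts
to the universal cover. By Lemma \ref{up} we may therefore assume that
$X$ is simply connected. Fix a full spray $s$.

Choose a generically finite multisection of a dominant morphism
$\A^r\to X$. A trace argument shows that $H^2(X,\Q)$ restricts to zero
on a dense open set. So it is spanned by classes of divisors. Take line
bundles whose classes form a basis, and let $\hat X\to X$ be the
associated torsor under $S=\G_m^\rho$. It is bounded by Lemma \ref{up}.

By the homotopy sequence, $\pi_1(\hat X)$ and $\pi_2(\hat X)$ are finite
and $\pi_3(\hat X)=\pi_3(X)$. The first of these groups acts trivially
on the last, since $X$ is simply connected. The rational Hurewicz
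theorem gives
\[
H^3(\hat X,\Q)=\mathrm{Hom}(\pi_3(X),\Q).
\]
This mixed Hodge structure has weights $\geq3$, so it vanishes if its
$F^2$ does. Since $\pi_3(X)$ is finitely generated, it only remains to
find a full spray on $\hat X$.

\subsection*{The spray}
By homotopy invariance of $\mathrm{Pic}$, $s$ lifts to an
$S$-equivariant spray $\hat s$ on $\hat X$. Suppose that a composite
$s_{a_1}\cdots s_{a_l}$ fixes $x_0$, where the $a_i$ are regular on a
smooth irreducible $T$. Its lift acts on the fibre over $x_0$ through a
morphism $\lambda:T\to S$, which we call a \emph{holonomy}. The product
of two holonomies is a holonomy on the product of their bases.

Let $\chi$ be a nontrivial character of $S$. The associated line bundle
$\mathcal L_\chi$ has a nonzero class in $F^1H^2(X)$. Apply Proposition
\ref{detect} to this class, with $n=1$, and let $\lambda_\chi$ be the
resulting holonomy. The bundle $\gamma^*\mathcal L_\chi$ on
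$T\times\Pi_1$ is a trivial bundle glued by $\chi\circ\lambda_\chi$.
Since $\gamma^\sharp c_1(\mathcal L_\chi)\neq0$, this function is not
constant.

Now choose a holonomy $\lambda$ whose image has closure $\Lambda$ of
maximal dimension. By maximality, the translate
$\Lambda\cdot\lambda_\chi(\tau)$ is independent of $\tau$. So no
nontrivial character is trivial on the stabilizer of $\Lambda$, and
$\Lambda=S$. Every element of $S$ is a product of two elements of any
dense open subset. Hence the product of $\lambda$ with itself takes
every value at a point where it is submersive.

To move any point of $\hat X$ to any other, first use $\hat s$ to reach
the fibre over $x_0$. Then apply this last holonomy, and finally apply
$\hat s$ once more, at a parameter where $s_a(x_0)$ is submersive. The
middle step adjusts the position in the fibre and supplies the vertical
tangent directions. The last step supplies the others. Thus a composite
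of copies of $\hat s$ is full, and the elliptic case of Theorem \ref{A}
is proved.

\section{\textbf{Rationally connected varieties}}

Let $X$ be projective and rationally connected, and let
$0\neq\alpha\in F^nH^{n+1}(X)=H^{n,1}(X)$ with $n\geq2$. For a family
of $1$-cycles over a smooth base, integration of $\alpha$ along the
fibres gives an $(n-1)$-form $\beta$ on the base. It is additive in the
cycle and commutes with base change. We use the existence and smoothing
theorems for very free curves from \cite[II.7, IV.3.9]{Ko}.

\begin{lem}\label{beta}
For each $x\in X$ there is a family of very free curves through $x$ with
$\beta\neq0$.
\end{lem}

\begin{proof}
Suppose not. If $\beta$ vanishes on a family, it also vanishes on any
family of limit cycles. Indeed, it extends by zero to a resolution of
the closure in the Chow variety, and the family of limits lifts to this
resolution after a dominant base change.

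Any very free curve, joined to a suitable very free curve through $x$,
is a limit of very free curves through $x$. Any rational curve, with
suitable very free teeth attached, is a limit of very free curves. By
countability, both choices can be made in families after a dominant
base change. So $\beta=0$ for every family of rational curves.

Take a dominating family of rational curves through $x$. It gives a
rational map $M\times\P^1\dashrightarrow X$, with $M$ smooth and
projective, which contracts $M\times0$. Resolve it by blowing up smooth
centres, to get a surjective morphism $q:W\to X$. A blow-up with centre
$Z$ adds $H^{n-1,0}(Z)$ to $H^{n,1}$, and this summand is detected by
the form $\beta$ of the lines in the exceptional fibres. Likewise the
summand $H^{n-1,0}(M)$ of $H^{n,1}(M\times\P^1)$ is detected by the
fibres over $M$. Descending through the blow-ups, we find that
$q^*\alpha$ is pulled back from $M$. It vanishes on the strict transform
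of $M\times0$, which dominates $M$. Thus $q^*\alpha=0$ and $\alpha=0$, a
contradiction.
\end{proof}

\subsection*{Combs}
Fix a very free $\gamma_0:\P^1\to X$ with
$\gamma_0(0)=\gamma_0(1)=x_0$; one may compose any very free curve with
$t(t-1)$. Put $z=(t-1)/t$. The variety of pairs $(t,f)$, with
$t\neq0,1,\infty$ and $f$ a very free curve through $\gamma_0(t)$, is
smooth over the $t$-line. By Lemma \ref{beta} it has a component $T_1$
on which
\[
w=d\log z\wedge\beta\neq0 .
\]
A general point of $T_1^k$ defines a comb in $\P^1\times X$. Its handle
is the graph of $\gamma_0$, and its teeth are the curves
$\{t_i\}\times f_i$.

Mark the two points of the handle over $0$ and $1$. The pull-back of
$T_{\P^1\times X}$ to the comb, twisted down by these points, has no
$H^1$. So the comb is an unobstructed stable map, and can be smoothed
with the images of the marked points fixed. Let $T$ be a smooth
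irreducible chart of this space of stable maps near a general comb, and
$\pi:\mathcal C\to T$ the universal curve. After shrinking $T$, the
zeros and poles of $z$ on $\mathcal C$ are just the two marked sections.
Call their union $\Sigma$.

The class $\alpha\in H^{n+1}(X,x_0)$ pulls back to
$H^{n+1}(\mathcal C,\Sigma)$, and $d\log z$ lies in
$F^1H^1(\mathcal C\setminus\Sigma)$. Their product lies in
$F^{n+1}H^{n+2}(\mathcal C,\Sigma)$. Integration along the fibres gives
an $n$-form
\[
u=\pi_*(d\log z\cup\alpha)\in F^nH^n(T),
\]
whose formation commutes with base change. Over a dense open subset of
$T$ the fibres are the graphs of a family of loops $\gamma$. There $u$
is a nonzero constant times $\gamma^\sharp\alpha$, because
$d\log z$ is dual to the segment $[0,1]$. On the family of combs, $u$ is
the sum of the contributions of the components. The constant handle
contributes zero, and the $i$-th tooth contributes $\mathrm{pr}_i^*w$.

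By Lemma \ref{rank}, $\gamma^\sharp\alpha$ has rank at least $k$. As $k$
is arbitrary, Proposition \ref{bound} shows that $X$ is not bounded.
This completes the proof of Theorem \ref{A}.

\part{Parametrizations and applications}

\section{\textbf{Homogeneous spaces}}

Let $X=G/H$, where $G$ is connected and has no nontrivial characters.
The Lie algebra of $G$ is spanned by nilpotent elements $\xi_i$, and
$\prod\exp(a_i\xi_i)$ is a dominating spray on $X$. So Theorem \ref{A}
gives one half of Theorem \ref{B}(1). The other half needs two facts
about a simply connected semisimple group $L$.

Write $x_\beta$ for the root subgroups of $L$. A subset of $L(R)$ is
\emph{short} if it lies in a finite product of groups $x_\beta(R)$. For
instance $L(\C)$ is short, by the Bruhat decomposition. If $L$ is
simple, then $\pi_3(L)=\Z$, and every nontrivial homomorphism
$SL_2\to L$ has a nonzero class in it. For $m\geq1$ define a morphism
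$\psi_m:SL_2\to SL_2$ by
\[
\psi_m\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}a^m&b\\ ((1+bc)^m-1)/b&d^m\end{pmatrix}.
\]
Looking at the first row, one sees that it acts on $\pi_3$ as
multiplication by $m$.

The first fact combines the usual rank reduction of $K_1$-stability
with the extraction of roots familiar from Mennicke symbols \cite{BMS}.

\begin{lem}\label{reduce}
Let $L$ be simple, let $j:SL_2\to L$ belong to a simple root $\alpha_0$,
and let $m\geq1$. Then
$L(R)=\mathcal B\cdot j\psi_m(SL_2(R))\cdot\mathcal B'$ for short sets
$\mathcal B,\mathcal B'$.
\end{lem}

\begin{proof}
Suppose first that $L=SL_2$, and let $A\in SL_2(R)$ have first row
$(a,b)$. Units of $R/(b)$ have $m$-th roots. So $a=a_1^m+xb$, where
$(a_1,b)$ is the first row of some $A_1\in SL_2(R)$. Then
$A=e_{21}(y)\psi_m(A_1)e_{21}(x)$ for some $y\in R$.

In higher rank, let $\alpha_i\neq\alpha_0$ be an end of the Dynkin
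diagram, and $\alpha_l$ its neighbour. Let $v$ be a highest weight
vector of the $i$-th fundamental representation, and $v^*$ the dual
coordinate. There are extremal weight vectors $v',v''$ and an integer
$d\geq1$ with
\[
x_{-\alpha_i}(r)v=v+rv',\quad x_{\alpha_i}(r)v'=v'+rv,\quad
x_{-\alpha_l}(r)v'=v'+\cdots+r^dv''.
\]
Both $x_{\alpha_i}$ and $x_{-\alpha_l}$ fix $v$. Put
$\Delta(g)=\langle v^*,gv\rangle$, and define $\Delta'$ and $\Delta''$
in the same way from $v'$ and $v''$. The divisors of $\Delta$ and
$\Delta''$ on $L$ are reduced, irreducible and distinct.

Let $g\in L(R)$, and multiply it on the left by a general element of
$L(\C)$. By Kleiman's transversality theorem, $\Delta(g)$ is now a
nonzero polynomial with simple zeros, and $\Delta''(g)$ vanishes at none
of them. We make three multiplications on the right.
\begin{itemize}
\item By interpolation, a factor $x_{-\alpha_l}(r)$ arranges
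$\Delta'(g)\equiv1$ modulo $\Delta(g)$.
\item A factor $x_{\alpha_i}(r')$ then arranges $\Delta'(g)=1$.
\item A factor $x_{-\alpha_i}(r'')$ finally arranges $\Delta(g)=1$.
\end{itemize}
Multiplication identifies $\{\Delta=1\}$ with $U^-\times L_1\times U^+$.
Here $U^\pm$ are the unipotent radicals of the two opposite maximal
parabolic subgroups, and $L_1$ is the simple simply connected group
obtained by deleting $\alpha_i$. The sets $U^\pm(R)$ are short, so we
conclude by induction on the rank.
\end{proof}

The second fact comes from $\A^1$-homotopy theory. Write $[Y,L]$ for
the group of morphisms in the $\A^1$-homotopy category over $\C$.

\begin{prop}\label{motivic}
Suppose that $L$ has no factor $SL_2$.

(i) Let $Y$ be smooth and affine. If $f:Y\to L$ is trivial in $[Y,L]$,
then $f(Y(R))$ is short.

(ii) Two morphisms $SL_2\to L$ which preserve the identity element and
agree on $\pi_3$ are equal in $[SL_2,L]$.
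\end{prop}

\begin{proof}
(i) By \cite[\S4.3]{AHW}, $[Y,L]$ is the set of morphisms modulo
polynomial homotopies. Let $K_1^L(A)$ be the quotient of $L(A)$ by the
subgroup generated by root elements. By \cite{St},
$K_1^L(A[x])=K_1^L(A)$ for every regular $\C$-algebra $A$. So $f$ is a
finite product of root elements with entries in $\C[Y]$. Evaluate this
product on $Y(R)$.

(ii) We may take $L$ simple. By \cite{MS}, the sheaf $\pi_1^{\A^1}(L)$ is
$K_2^M$ or $K_2^{MW}$. Since $SL_2\simeq S^1\wedge\G_m^{\wedge2}$, the
group of pointed classes $SL_2\to L$ is $K_0^M(\C)$ or $K_0^{MW}(\C)$
\cite{Mo}. Both equal $\Z$. Complex realization maps this group
nontrivially to $\pi_3(L)=\Z$, and hence injectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Assume that $\pi_3(X)$ is finite. Passing to a finite cover of $G$, write
$G=U\rtimes L$ with $U$ unipotent and $L$ simply connected and
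semisimple. After conjugation, a maximal connected semisimple subgroup
of $H$ lies in $L$. Let $M$ be its simply connected cover. Since
$\pi_2(H)=0$, we have
\[
\pi_3(X)=\mathrm{coker}\{\pi_3(M)\to\pi_3(L)\}.
\]
Every $H$-torsor on $\A^1$ is trivial. (See \cite{RR} for connected
reductive groups; the finite and unipotent cases are clear.) So
$G(R)\to X(R)$ is onto. As $U$ is an affine space, it suffices to prove
\begin{equation}\label{goal}
L(R)=\mathcal B\cdot M(R)\quad\text{for a short set }\mathcal B.
\end{equation}

We first remove the factors $SL_2$. Write $L=L'\times L''$, where
$L'=SL_2^q$ and $L''$ has no such factor. The image of $M$ in $L'$ has
at least $q$ simple factors, by the hypothesis on $\pi_3$. So it has
dimension at least $3q$, and equals $L'$. Thus $M=M'\times M''$, where
$M'$ maps isomorphically to $L'$ and $M''$ maps into $L''$. The cokernel
of $\pi_3(M'')\to\pi_3(L'')$ is finite, and $L(R)=L''(R)M'(R)$. We may
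therefore assume $L=L''$.

Let $L_1,\ldots,L_q$ now be the simple factors of $L$, with
homomorphisms $j_i:SL_2\to L_i$ as in Lemma \ref{reduce}. For a suitable
$m\geq1$ there are morphisms $\lambda_i:SL_2\to M$ whose classes in
$\pi_3(L)$ are $m[j_i]$. Indeed, one can take pointwise products of root
homomorphisms of $M$ and their pointwise inverses. By Proposition
\ref{motivic}(ii), $\lambda_i=j_i\psi_m$ in $[SL_2,L]$.

Lemma \ref{reduce} provides a morphism $f:Y=\A^N\times SL_2^q\to L$
which is onto on $R$-points, and which satisfies
$f(0,A_1,\ldots,A_q)=\prod j_i\psi_m(A_i)$. Define $h:Y\to M$ by
$h=\prod\lambda_i(A_i)$. Then $fh^{-1}$ is trivial in $[Y,L]$.
Proposition \ref{motivic}(i) now gives \eqref{goal}.
\end{proof}

\section{\textbf{Open subsets of affine space}}

Let $X=\A^m\setminus Z$, with $Z$ nonempty and closed of codimension
$\geq2$. This variety is elliptic \cite[\S0.5]{Gr} and $2$-connected. So
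$\pi_3(X)=H_3(X,\Z)=H_c^{2m-4}(Z,\Z)$. If $Z$ has codimension $2$ this
group is infinite, and Theorem \ref{A} applies.

Suppose that $Z$ has codimension $\geq3$, so that $\pi_3(X)=0$. Let
$\Sigma\subset\A^m\times\A^m$ be the closed set of pairs $(x,y)$ which
are collinear with some point of the projective closure of $Z$. Choose
equations $h_1,\ldots,h_l$ for $\Sigma$. The formula
\[
\Phi(x,r,y)=y+\Big(\sum r_ih_i(x,y)\Big)(x-y)
\]
defines a morphism $\A^m\times\A^l\times X\to X$. Indeed, either
$(x,y)\in\Sigma$ and $\Phi=y$, or the line through $x$ and $y$ misses
$Z$.

Let $\gamma\in X(R)$. For each $t$, the points $y$ with
$(\gamma(t),y)\in\Sigma$ form a cone of dimension $\leq m-2$. So for
general $y$, the polynomials $h_i(\gamma(t),y)$ have no common zero.
Choose $r_i\in R$ with $\sum r_ih_i(\gamma,y)=1$. Then
$\gamma=\Phi(\gamma,r,y)$. Letting $y$ be given by a dominant morphism
from an affine space to $X$, we see that $X(R)$ is a polynomial family.
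This proves Theorem \ref{B}(2).

A smooth toric variety $X$ with no torus factor is the base of a torsor
$\A^m\setminus Z\to X$ under a diagonalizable group, with $Z$ of
codimension $\geq2$ \cite{Co}. This map is an isomorphism on $\pi_3$ and
is onto on $R$-points. So Theorem \ref{B}(3) follows from (2) and Lemma
\ref{up}.

\section{\textbf{Some explicit equations}}

A zero of a form in $R^m$ is \emph{primitive} if its entries have no
common root.

\begin{cor}\label{squares}
Let $m\geq3$. The solutions of $x_1^2+\cdots+x_m^2=1$ in $R$ form a
polynomial family if $m\geq5$. For $m=3,4$ they are not a finite union
of polynomial families. The same statements hold for the primitive
zeros of $x_1^2+\cdots+x_m^2$.
\end{cor}

\begin{proof}
Both varieties are homogeneous under $SO_m$. They retract onto $S^{m-1}$
and onto $SO(m)/SO(m-2)$ respectively. In each case $\pi_3$ is finite
exactly when $m\geq5$.
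\end{proof}

For the primitive zeros with $m=5$ one has $\pi_3=\Z/2$. So finiteness
of $\pi_3$ cannot be replaced by vanishing in Theorem \ref{B}.

\begin{cor}
Let $A$ be a complex $n\times n$ matrix, with $n\geq2$. Consider the
matrices over $R$ all of whose values are conjugate to $A$. They form a
polynomial family if $A$ has two identical Jordan blocks. Otherwise they
are not a finite union of polynomial families.
\end{cor}

\begin{proof}
The conjugacy class is $SL_n/H$, where $H$ is the centralizer of $A$.
Its $\pi_3$ is finite exactly when $H$ has a nontrivial connected
semisimple subgroup. A maximal such subgroup is $\prod SL_\mu$, where
$\mu$ runs through the multiplicities of the Jordan blocks.
\end{proof}

\begin{cor}
Let $f$ be a nonsingular complex form of degree $d$ in $m$ variables,
with $3\leq m\leq2d$. Its primitive zeros in $R^m$ are not a finite
union of polynomial families.
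\end{cor}

\begin{proof}
If they were, the same would hold for $X(R)$, where
$X=\{f=0\}\subset\P^{m-1}$. In particular $X$ would be dominated by an
affine space. So $d<m$, and $X$ is rationally connected. If $m\geq5$,
then $H^{m-3,1}(X)$ contains the part of degree $2d-m$ of the Jacobian
ring of $f$. This is nonzero, contrary to Theorem \ref{A}. For $m\leq4$,
quadrics are covered by Corollary \ref{squares}. There remains the cubic
surface, which is elliptic \cite{AKaZ} and has infinite $\pi_3$.
\end{proof}

\section{\textbf{Comparison with the theorem of van der Kallen}}

For $n\geq3$, Suslin's theorem \cite{Su} writes every morphism
$\A^{1+N}\to SL_n$ as a product of elementary matrices. So every
polynomial family in $SL_n(R)$ is short. Van der Kallen \cite{vdK}
proved that $SL_n(R)$ is not short, using elements of $K_2(\C)$ which
require arbitrarily many symbols. Together with Lemma \ref{reduce}, this
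shows that $SL_n(R)$ is not a finite union of polynomial families for
any $n\geq2$. That case of Theorem \ref{B} is therefore due to these
authors. In our terms it comes from the generator of $H^3(SL_n)$, which
has type $(2,2)$.

The obstruction of Theorem \ref{A} also applies when $\pi_3$ vanishes,
as the following example shows.

\begin{example*}
Let $X=\{uv=f(x_1,\ldots,x_m)\}$, where $Z=\{f=0\}$ is smooth and
nonempty. The tangent spaces of $X$ are spanned by orbits of
$\G_a$-actions \cite{AKuZ}, so $X$ is elliptic. The divisor $\{u=0\}$ is
$Z\times\A^1$, and its complement is $\G_m\times\A^m$. The Gysin
sequence gives
\[
F^{i+1}H^{i+2}(X)\cong F^iH^i(Z)\qquad(i\geq1).
\]
Hence $X$ is unbounded as soon as $Z$ carries a nonzero logarithmic form
of positive degree. For $uv=x^4+y^4+z^4-1$, the variety $X$ has the
homotopy type of a wedge of $4$-spheres. Here the obstruction is the
holomorphic $2$-form of the Fermat quartic surface.
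\end{example*}

\end{document}
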